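# A short proof that positive graphs have large even images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antolín Camarena, Csóka, Hubai, Lippner and Lovász proved that every positive graph has an even homomorphism whose image has at least half as many vertices as the graph. We give a half-page proof that uses only counting, linearity of expectation and the inequality $z\le 1+z^p$ for even $p$. In a separate section we show that the bound is strict for connected graphs. This is best possible, and it implies the theorem of Conlon, Lee and Versteegen that a connected positive graph has a vertex of even degree.

## 1. Introduction

Throughout, $G$ is a finite simple graph with $v$ vertices. It is *positive* if

$$
\hom(G,w)=\sum_{f:V(G)\to[n]}\ \prod_{xy\in E(G)} w_{f(x)f(y)}\ \ge\ 0
$$

for every $n$ and every real symmetric $n\times n$ matrix $w$. A homomorphism $f:G\to K_n$ is *even* if every edge of $K_n$ is the image of an even number of edges of $G$. We call the vertices of $K_n$ *colours*.

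The positive graph conjecture [1] says that the positive graphs are exactly those obtained by gluing two copies of a graph along an independent set. The recent paper [3] reports it as open. Folding one copy onto the other gives an even homomorphism with at least $v/2$ colours. The main theorem of [1] derives this consequence from positivity alone.

**Theorem 1** ([1, Theorem 5]). *If $G$ is positive and $n\ge v$, then some even homomorphism $G\to K_n$ uses at least $v/2$ colours.*

**The previous proof.** The only earlier proof I know is that of [1, Section 4]. It studies $X=\hom(G,w)$ for random signs $w$. It introduces a potential $r(f)$ on homomorphisms and two extremal graph parameters, $\bar r$ and $q$, and then proves four lemmas:

1. The potential $r$ is superadditive on disjoint unions.
2. The parameter $\bar r$ is additive on disjoint copies of $G$.
3. A gluing construction gives $q(G\sqcup G)=\bar r(G\sqcup G)$.
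4. The parameter $q$ determines the exact order of magnitude of $\mathbb E X$.

These are applied to one, two and three copies of $G$, and combined with the Cauchy–Schwarz inequality $(\mathbb EX^2)^2\le \mathbb EX\cdot\mathbb EX^3$. The work lies in controlling how several non-injective images of $G$ can overlap.

**What is new.** We keep the random signs, but we never estimate a higher moment of $X$. Instead we test $X$ against the sum $Y$ over *injective* maps. The moments of $Y$ are bounded by a single observation: every colour that is used must be used twice. This is the source of the factor $1/2$. The potential, the extremal parameters, the lemmas on disjoint unions, the gluing construction and Cauchy–Schwarz are no longer needed, and no outside result replaces them.

Section 2 is the complete proof. Section 3, which is not needed for Theorem 1, recovers the identity $q(G)=\bar r(G)$ obtained in passing in [1]. It also proves a sharp strengthening for connected graphs, which I have not found in the literature.

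**Credit.** The random signs and observation (a) below come from [1]. The count in (c) is standard in the method of moments; see [4] for sums such as $Y$. Inequality (1) is a truncation of the kind used to prove level inequalities for Boolean functions [5].

## 2. Proof of Theorem 1

Deleting an isolated vertex preserves positivity, and that vertex can afterwards be given a colour of its own. So assume that $G$ has no isolated vertices and $v\ge2$. Colours can be renamed, so it suffices to treat large $n$. Implied constants do not depend on $n$.

Give the edges of $K_n$ independent uniform signs $w_{ij}=\pm1$, and set $w_{ii}=0$. For a homomorphism $f:G\to K_n$, let $w(f)=\prod_{xy\in E(G)}w_{f(x)f(y)}$. Put

$$
X=\sum_{f}w(f),\qquad Y=\sum_{g\text{ injective}}w(g).
$$

Since $G$ is positive, $0\le X\le n^v$.

Call a tuple $(f_1,\dots,f_p)$ of homomorphisms *even* if together they cover each edge of $K_n$ an even number of times. The mean of $w(f_1)\cdots w(f_p)$ is $1$ if the tuple is even and $0$ otherwise. This gives three facts.

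**(a)** $\mathbb EX$ is the number of even homomorphisms $G\to K_n$.

**(b)** $\mathbb E[XY]\ge n(n-1)\cdots(n-v+1)$, from the terms with $f=g$.

**(c)** $\mathbb EY^p=O(n^{pv/2})$ for each fixed positive integer $p$. Indeed, in an even tuple of injective maps, no colour is used by just one map, since an edge at that colour would then be covered exactly once. So the tuple uses at most $pv/2$ colours. There are $O(n^{pv/2})$ such sets of colours, and $O(1)$ tuples for each set.

Let $Z=Y/n^{v/2+1/4}$. By (c), $\mathbb EZ^{4v}=O(n^{-v})$. Every real $z$ satisfies $z\le 1+z^{4v}$, and $0\le X\le n^v$, so

$$
XZ\ \le\ X+n^vZ^{4v}. \tag{1}
$$

Taking expectations and using (b), we get

$$
\mathbb EX\ \ge\ \mathbb E[XZ]-O(1)\ \ge\ (1-o(1))\,n^{v/2-1/4}.
$$

But only $O(n^{v/2-1/2})$ maps $V(G)\to[n]$ use fewer than $v/2$ colours. By (a), for large $n$ some even homomorphism uses at least $v/2$ colours. ∎

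## 3. Two further results

In this section $G$ is positive, and $k$ is the largest number of colours used by an even homomorphism from $G$ to a complete graph. By (a), $\mathbb EX=O(n^k)$.

### 3.1 The refinement implicit in the original proof

Given a homomorphism $h$ from $G$ to a complete graph, call an edge of the target *odd* if it has an odd number of preimages. Call a colour *odd* if it lies on an odd edge. The identity $q(G)=\bar r(G)$ of [1] is equivalent to the following statement.

**Proposition 2.** *If $h$ uses $t$ colours, of which $s$ are odd, then $k\ge t-s/2$.*

*Proof.* If $s=0$, then $h$ is even and we are done. Otherwise let $F$ be the graph formed by the odd edges. It has $s$ vertices, none of them isolated. Repeat Section 2 with the same $X$, but let $Y$ be the sum of $w(g)$ over injective $g:F\to K_n$, and let $Z=Y/n^{s/2+1/4}$.

Applying (c) to $F$ gives $\mathbb EZ^{4v}=O(n^{-v})$. Each injection $\iota$ from the $t$ colours of $h$ into $[n]$ gives a different even pair $(\iota\circ h,\ \iota|_{V(F)})$. Hence $\mathbb E[XY]\ge(1-o(1))n^t$, and (1) gives

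$$
\mathbb EX\ge(1-o(1))\,n^{t-s/2-1/4}-O(1).
$$

The exponent is positive because $t\ge s\ge2$. Thus $k\ge t-s/2-1/4$. The claim follows because $k$, $t$ and $s$ are integers. ∎

### 3.2 Connected graphs

Equality can hold in Theorem 1. For $r\ge 2$, the disjoint union of two copies of $K_r$ is positive, and an even homomorphism must give both copies the same $r$ colours. For connected graphs equality is impossible.

**Theorem 3.** *Every connected positive graph has an even homomorphism that uses more than $v/2$ colours.*

*Proof.* The case $v=1$ is trivial. Let $v\ge2$, and suppose that $k\le v/2$. Take $X$ and $Y$ as in Section 2. Then $\mathbb EX\le b\,n^{v/2}$ for a constant $b$ depending only on $G$. Let $a$ be the number of automorphisms of $G$.

Put $M_p=\mathbb E[XY^p]$. This is the number of even tuples $(f,g_1,\dots,g_p)$ in which all the $g_i$ are injective. Fix an even $p\ge2$. We estimate $M_p$ and $M_{p+1}$ by counting pairings, as in the usual computation of Gaussian moments. The number of ways to split $p$ objects into pairs is $(p-1)!!=1\cdot3\cdots(p-1)$.

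*Upper bound for $M_p$.* Consider an even tuple in which $f$ uses $t$ colours, $s$ of them odd. Call a colour *new* if it is used by some $g_i$ but not by $f$, and let $u$ be the number of new colours. Each odd colour is used by at least one $g_i$. As in (c), each new colour is used by at least two. Hence $s+2u\le pv$. By Proposition 2, the total number of colours is

$$
t+u=\Bigl(t-\frac s2\Bigr)+\frac{s+2u}{2}\ \le\ \frac v2+\frac{s+2u}{2}.
$$

So there are only $o(n^{(p+1)v/2})$ tuples with $s+2u<pv$.

Now suppose $s+2u=pv$. Then each odd colour is used by exactly one $g_i$, each new colour is used by exactly two, and the $g_i$ use no other colours.

If $g_i$ and $g_j$ share a colour $x$, where $i\ne j$, then $x$ is new and no other map in the tuple uses it. Evenness forces the graphs $g_i(G)$ and $g_j(G)$ to have the same edges at $x$. The neighbours of $x$ in these graphs are therefore shared too, and connectivity gives $g_i(G)=g_j(G)$.

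Thus the $g_i$ that use a new colour fall into pairs with equal image graphs, and they use only new colours. The remaining $g_i$ have disjoint images of size $v$ inside the set of $s\le v$ odd colours, so there is at most one of them. Since $p$ is even, there is none. Hence $s=0$, which means that $f$ is even.

There are $\mathbb EX$ choices for $f$, $(p-1)!!$ pairings, and at most $an^v$ choices for each pair of maps. Therefore

$$
M_p\le\bigl(b\,(p-1)!!\,a^{p/2}+o(1)\bigr)\,n^{(p+1)v/2}. \tag{2}
$$

*Lower bound for $M_{p+1}$.* Split the $p+2$ maps $f,g_1,\dots,g_{p+1}$ into pairs. Choose them all injective, with equal image graphs within each pair and disjoint sets of colours for different pairs. These tuples are even, and different pairings give different tuples. So

$$
M_{p+1}\ge\bigl((p+1)!!\,a^{p/2+1}-o(1)\bigr)\,n^{(p+2)v/2}. \tag{3}
$$

Since $X\ge0$, Cauchy–Schwarz gives $M_{p+1}^2\le M_pM_{p+2}$. Insert (3), and (2) for both $p$ and $p+2$. Dividing by $n^{(p+2)v}$ and letting $n\to\infty$ gives $(p+1)a\le b^2$. This is false for large even $p$. ∎

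The bound $k\ge\lfloor v/2\rfloor+1$ is sharp for every $v\ge3$. Take the path on $v$ vertices if $v$ is odd, and the cycle on $v$ vertices if $v$ is even. These graphs are positive, since their homomorphism numbers are $\mathbf 1^{\mathsf T}w^{v-1}\mathbf 1$ and $\operatorname{tr}w^v$ respectively. An even image of either is connected and has at most $\lfloor v/2\rfloor$ edges. It therefore has at most $\lfloor v/2\rfloor+1$ vertices.

Theorem 3 implies the following result, which was proved in [2] using the roots of independence polynomials.

**Corollary 4** (Conlon, Lee and Versteegen [2, Theorem 1.2]). *Every connected positive graph has a vertex of even degree.*

*Proof.* Take an even homomorphism $f$ with more than $v/2$ colours. Some vertex $x$ is the only vertex of its colour. Its degree is the total number of preimages of the edges at $f(x)$, which is even. ∎
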